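\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rcal}{\mathcal{R}}

\begin{document}

\title{Balanced House Allocation: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long and Velez showed that the balanced, efficient, and group strategy-proof house allocation mechanisms are Top Trading Cycles from individual endowments and, with three agents, the mechanisms with three brokers. We give a short proof from the axioms. It uses neither the classification of efficient and group strategy-proof mechanisms nor their equivalence with serial dictatorship under randomization. The main tool is that no agent can help someone she envies.
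\end{abstract}

\section{Introduction}

We study the assignment of $n$ indivisible objects to $n$ agents without money \citep{HZ}. A mechanism is \emph{balanced} if, for each rank, all agents obtain their object of that rank at equally many preference profiles. \citet{LV} proved that balancedness, efficiency, and group strategy-proofness single out Top Trading Cycles (TTC) from individual endowments, apart from one additional family for three agents. We give an elementary proof of their theorem.

A small example conveys the idea. Dana, Eli, and Fay are being assigned desks, and each likes the window desk best. Vary their remaining preferences and watch who gets the window. It may always be Dana, in which case she can claim it at every profile: she owns it. Or it may go to Dana when Fay's second choice is the middle desk, and to Eli when Fay's second choice is the desk by the door. Then Fay decides who gets the window without being able to take it: she brokers it.

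We show that, with any number of agents, every object is owned or brokered, and that two objects can be brokered only in the exceptional three-agent family. Balancedness enters once, at the end. It implies that each agent can, at some profile, choose among all the objects. Outside the exceptional family only an owner can do so. Thus each agent owns one object, and the mechanism is TTC.

The original proof rests on two substantial theorems. The first is the classification of all efficient and group strategy-proof mechanisms by trading algorithms with inherited control rights \citep{PU,Bade}. The second is that all these mechanisms induce the same lottery when the agents' roles are drawn uniformly at random \citep[Theorem 1]{Bade}. We need neither. We import only the fact, also quoted by Long and Velez, that the two families named in the theorem are efficient and group strategy-proof.

The closest work is that of \citet{BL}. Their Theorem 2 states that, with at least four agents, TTC is the only efficient and group strategy-proof mechanism under which each agent sometimes has a complete menu. They note that this yields another proof of the theorem of Long and Velez. The route from balancedness through complete menus is theirs, and we follow it. Their analysis takes place within the class described by \citet{PU}. Our contribution is to do without that description, and to cover every $n$ in one argument.

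Several other ideas are borrowed. Owners and brokers, and their detection at profiles with a common top object, come from \citet{PU}. The statements of Lemmas~\ref{L:control} and~\ref{L:two} can be read off the first round of the algorithms of \citet{PU} and \citet{Bade}; what we supply is a short direct derivation. Lemma~\ref{L:pivot} is a relative of Pycia and \"Unver's observation that the recipient of a common top object is determined once the second choice is also common. Lemma~\ref{L:envy} is in the spirit of the lemmas on envy in \citet{Papai}. The last step of our proof is an easy case of the theorem of \citet{Ma}.

Sec.~\ref{S:model} sets up the model, Sec.~\ref{S:results} contains the proof, and Sec.~\ref{S:end} closes with two remarks.

\section{Model}\label{S:model}

\subsection{Environment}

The set of agents is $N=\{1,\dots,n\}$ and the set of objects is $H$, with $|H|=n$. Agent $i$ has a strict preference $R_i\in\Rcal$, where $\Rcal$ is the set of all rankings of $H$. We write $(x,y,\dots)$ for a ranking with $x$ first, $y$ second, and so on; unlisted objects follow in any order. A matching is a bijection $\mu:N\to H$. A mechanism $f$ selects a matching $f(R)$ at each profile $R\in\Rcal^N$.

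Given $f$, agent $k$ \textbf{envies} agent $i$ at $R$ if she prefers $f(R)_i$ to $f(R)_k$. The \textbf{menu} of $i$ at $R$ is $\{f(R_i',R_{-i})_i:R_i'\in\Rcal\}$. It depends only on $R_{-i}$, and it is \textbf{complete} if it equals $H$.

\subsection{Axioms}

A mechanism is \textbf{balanced} if, for each $r$, the number of profiles at which $i$ receives the object in position $r$ of her ranking does not depend on $i$.

It is \textbf{efficient} if it never selects a matching that can be changed so as to benefit some agent and hurt none.

It is \textbf{group strategy-proof} if there is no profile at which a group of agents, by changing its reports, can benefit one of its members and hurt none of them.

Group strategy-proofness has three familiar consequences \citep{Svensson,Papai}, which we use freely.
\begin{itemize}
\item Each agent receives her favorite object in her menu.
\item \emph{Nonbossiness}: a change in one agent's report that preserves her object preserves the matching. Otherwise she and an affected agent could manipulate at one of the two profiles.
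\item \emph{Monotonicity}: a change in one agent's report in which no object overtakes the one she receives preserves the matching. This follows from the first two facts. In particular, lowering an object that she does not receive has no effect.
\end{itemize}

\section{Results}\label{S:results}

We recall the two families of mechanisms, state the theorem, and reach its proof through a sequence of lemmas.

\medskip
\textbf{TTC from individual endowments \citep{SS}}: Fix a bijection $\omega:N\to H$, and call $\omega_i$ the endowment of $i$. At each step, every remaining agent points to the agent endowed with her favorite remaining object. The members of a cycle leave with these favorite objects. The final matching, which does not depend on the order in which cycles leave, is $TTC_\omega(R)$.

\medskip
\textbf{TC mechanisms with three brokers \citep{Bade}}: Let $n=3$ and fix a bijection $b:N\to H$. Among the efficient matchings for $R$, let $M_b(R)$ consist of those with the fewest agents $i$ receiving $b_i$. If $M_b(R)$ has one element, that element is $TC_b(R)$. Otherwise exactly one object, say $b_k$, is ranked first by two or more agents. If both agents other than $k$ rank it first, $TC_b(R)$ is the best element of $M_b(R)$ for $k$. If not, it is the worst element for $k$.

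\medskip
Every $TTC_\omega$ is efficient and group strategy-proof \citep{SS,Bird,Papai}, and so is every $TC_b$ \citep{PU,Bade}. These are the only results that we take from the literature.

\begin{theorem}[\citealp{LV}]\rm\label{T:main}
The balanced, efficient, and group strategy-proof mechanisms are exactly the TTC mechanisms from individual endowments and the TC mechanisms with three brokers.
\end{theorem}

Balancedness of the two families is a matter of symmetry.\footnote{For TTC, the relabeling below is the bijection used by \citet{LV}; see also \citet{FPW}.}

\begin{lemma}\rm\label{L:sym}
Every $TTC_\omega$ and every $TC_b$ is balanced.
\end{lemma}

\begin{proof}
Let $\beta$ stand for $\omega$ or $b$. Exchange the names of agents $i$ and $j$, and also those of objects $\beta_i$ and $\beta_j$. This permutes the profiles and leaves $\beta$ unchanged. Both definitions refer to names only through $\beta$, so the relabeled profile is assigned the relabeled matching. Hence the rank obtained by $j$ at the relabeled profile is the rank obtained by $i$ at the original one.
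\end{proof}

We turn to the converse. \emph{From now on, $f$ is efficient and group strategy-proof.} The next lemma is our main tool.

\begin{lemma}\rm\label{L:envy}
Suppose that $k$ envies $i$ at $R$, and let $\mu=f(R)$. Then (a) $\mu_k$ is in the menu of $i$; and (b) no change in $k$'s report gives $i$ an object that she prefers to $\mu_i$.
\end{lemma}

\begin{proof}
(a) Otherwise the matching remains $\mu$ when $i$ reports $(\mu_k,\mu_i,\dots)$, and then $i$ and $k$ gain by swapping.

(b) Suppose that $k$ can bring about a matching $\nu$ that $i$ prefers. By nonbossiness $\nu_k\neq\mu_k$. Since $\mu_i$ is not in $k$'s menu, her reports
\[
Q_k=(\mu_i,\mu_k,\nu_k,\dots)\quad\text{and}\quad Q_k'=(\mu_i,\nu_k,\dots)
\]
produce $\mu$ and $\nu$, respectively. Let $Q_i=(\nu_i,\mu_k,\mu_i,\dots)$, omitting the second entry if it equals the first, and keep all other reports fixed. By monotonicity $(Q_i,Q_k')$ produces $\nu$. So against $Q_i$, the menu of $k$ contains $\nu_k$ but not $\mu_i$. Against $Q_k$, the menu of $i$ contains $\mu_i$ but not $\nu_i$. Thus $(Q_i,Q_k)$ does not produce $\nu$, and by nonbossiness it does not give $\nu_k$ to $k$. It therefore gives $\mu_k$ to $k$, and hence $\mu_i$ to $i$. Again the two gain by swapping.
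\end{proof}

Fix an object $x$. An \textbf{$x$-profile} is one at which everybody ranks $x$ first. An agent is \textbf{pivotal} at an $x$-profile if she can change the recipient of $x$ by switching to another ranking with $x$ first. Whether an agent who ranks $x$ first receives it does not depend on the rest of her report. So $x$ is not in the menu of a pivotal agent. We show that everything else is.

\begin{lemma}\rm\label{L:pivot}
If $k$ is pivotal at an $x$-profile, her menu there is $H\setminus\{x\}$. In particular, she receives her second choice.
\end{lemma}

\begin{proof}
Suppose that her menu also misses $u\neq x$. She can then move $u$ to second place without effect. So there are profiles $R$ and $R'$, differing only in $k$'s report, such that:
\begin{itemize}[nosep]
\item at both, $k$ has a ranking $(x,u,\dots)$ and receives neither $x$ nor $u$;
\item $x$ goes to some $i$ in $\mu=f(R)$ and to some $j\neq i$ in $\nu=f(R')$;
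\item each agent is \emph{active} (ranks $x$ first) or \emph{inactive} (ranks $x$ and $u$ in the last two places).
\end{itemize}
Take such a pair with the fewest active agents. When $k$ receives neither $x$ nor $u$, no inactive agent receives either, for she and $k$ would gain by swapping. Thus the recipients of $x$ and $u$ in $\mu$ and $\nu$ are active.

Move $u$ to second place in $i$'s ranking. This preserves $\mu$, so $k$'s menu still misses $x$ and $u$. At $R'$, agent $i$ does not receive $u$, for $k$ would envy her and be able to give her $x$, contrary to Lemma~\ref{L:envy}(b). So $\nu$ is preserved too. Do the same for $j$. Both now have rankings $(x,u,\dots)$, and $\nu_i,\mu_j\notin\{x,u\}$.

Obtain $Q$ and $Q'$ from $R$ and $R'$ by exchanging $x$ and $u$ in $i$'s ranking. Then $f(Q')=\nu$, so $k$ receives neither $x$ nor $u$ in $\lambda=f(Q)$. The recipient of $u$ at $R$ envies $i$, so $\lambda_i=u$ by Lemma~\ref{L:envy}(a). Let $m$ be the recipient of $x$ in $\lambda$. She is active and differs from $i$ and $k$.

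\emph{Case 1: $m=j$.} Obtain $T$ and $T'$ from $Q$ and $Q'$ by exchanging $x$ and $u$ in $j$'s ranking as well. The recipient of $u$ at $Q'$ envies $j$, so $j$ receives $u$ at $T'$. Symmetrically, $i$ receives $u$ at $T$. Since $\lambda_j=x$, it follows that $j$ receives $x$ at $T$. Thus at $T$ agent $k$ envies $j$ and can give her $u$, her first choice. This contradicts Lemma~\ref{L:envy}(b).

\emph{Case 2: $m\neq j$.} Then $\nu_m\neq x$. Also $\nu_m\neq u$, for otherwise $k$ would envy $m$ at $Q'$ and be able to give her $x$. Lower $u$ to the bottom of $m$'s ranking in $R$, $R'$, and $Q$. We still have $f(R')=\nu$ and $f(Q)=\lambda$. Since $\lambda_i=u$, agent $i$ now receives $x$ or $u$ at $R$. If she received $u$, the matching would be $\lambda$ by nonbossiness, and $m$ would have won $x$ by changing her report. So $i$ still receives $x$ at $R$. Lowering $x$ to the bottom of $m$'s ranking now changes neither $f(R)$ nor $f(R')$, and makes $m$ inactive. This contradicts minimality.
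\end{proof}

Agent $i$ \textbf{owns} $x$ if $x$ is in her menu at every profile. Agent $k$ \textbf{brokers} $x$ if there is a nonconstant map $\varphi_x:H\setminus\{x\}\to N\setminus\{k\}$ such that, at every $x$-profile, $k$ receives her second choice $v$ and $\varphi_x(v)$ receives $x$. The values of $\varphi_x$, of which there are at least two, are the \textbf{clients} of $x$. An object has at most one owner and at most one broker, and it cannot have both.

\begin{lemma}\rm\label{L:control}
Every object $x$ is owned or brokered.
\end{lemma}

\begin{proof}
Suppose first that the same agent $i$ receives $x$ at all $x$-profiles. From any profile at which $i$ ranks $x$ first, let the others raise $x$ to the top one at a time. Each move gives $x$ to the mover or preserves the matching. Since $i$ has $x$ at the end, she had it at the start. So she owns $x$.

Otherwise some agent $k$ is pivotal at some $x$-profile. We claim that she stays pivotal when another agent $l$ switches to any ranking with $x$ first. Let $a$ be $l$'s second choice before the switch. By Lemma~\ref{L:pivot} and nonbossiness, $k$ affects the matching only through her second choice. So for some $z$, the recipients of $x$ differ at the profiles $R$ and $R'$ at which $k$ reports
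\[
R_k=(x,z,a,\dots)\quad\text{and}\quad R_k'=(x,a,z,\dots),
\]
with the same continuation. It suffices to show that $l$ is pivotal at neither. She is not pivotal at $R'$, because her second choice goes to $k$.

Suppose that $l$ is pivotal at $R$, and let $i\notin\{k,l\}$ be the recipient of $x$ there. Change $i$'s ranking to $(x,z,\dots)$ in both profiles. This never affects whether $i$ receives $x$. So $k$ is still pivotal, and $l$ is still pivotal at $R$ and, as before, not at $R'$. Next change $l$'s ranking to $(x,a,z,\dots)$. This preserves $f(R)$, where she receives $a$, and the recipient of $x$ at $R'$. Thus $k$ is still pivotal, and receives $z$ at $R$ and $a$ at $R'$.

At $R$, agent $i$ would obtain $z$ by ranking it first (Lemma~\ref{L:envy}(a)), and $l$ would obtain $z$ by reporting $(x,z,\dots)$ (Lemma~\ref{L:pivot}). Each deviation has the same result at $R'$, since $k$ merely lowers an object that she does not receive. So at $R'$ both menus contain $z$, and $l$'s does not contain $x$. But at $R'$ agent $i$ does not receive $x$, and $l$ does not receive $a$. Hence both receive $z$. This contradiction proves the claim.

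By the claim, $k$ is pivotal at every $x$-profile, and so receives her second choice at each of them. No other agent is ever pivotal, for by Lemma~\ref{L:pivot} she could take $k$'s second choice by ranking it second. Therefore the recipient of $x$ at an $x$-profile depends only on $k$'s ranking, and by nonbossiness only on her second choice. So $k$ brokers $x$.
\end{proof}

If $k$ brokers $x$ and $v\neq x$, the following hold whatever the unmentioned agents report.
\begin{enumerate}[label=(B\arabic*)]
\item \emph{If $v$ is $k$'s favorite in $H\setminus\{x\}$ and $\varphi_x(v)$ ranks $x$ first, then $k$ receives $v$ and $\varphi_x(v)$ receives $x$.} Indeed, such a profile arises from an $x$-profile by lowering $x$ for agents who do not receive it.
\item \emph{If a client of $x$ ranks $x$ first, then $x$ is not in $k$'s menu.} If the client is $\varphi_x(v)$, apply (B1) to the report $(x,v,\dots)$ of $k$.
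\item \emph{If $k$ reports $(x,v,\dots)$, then $v$ is in the menu of $\varphi_x(v)$.} Let $\varphi_x(v)$ rank $x$ first, and apply (B1) and Lemma~\ref{L:envy}(a).
\item \emph{If $v$ is owned, its owner is $\varphi_x(v)$. In particular, a broker owns nothing.} Let $k$ report $(x,v,\dots)$ and let $\varphi_x(v)$ rank $v$ first. By (B3) the latter receives $v$, so no third agent owns it. If another client ranks $x$ first, then by (B2) $k$ receives neither $x$ nor $v$, so she does not own $v$ either.
\end{enumerate}

These rules leave very little room for two brokered objects. This is where the three-agent exception comes from.

\begin{lemma}\rm\label{L:two}
If at least two objects are brokered, then $n=3$ and $f$ is a TC mechanism with three brokers.
\end{lemma}

\begin{proof}
Let $k$ broker $x$, let $l$ broker $y\neq x$, and put $i=\varphi_x(y)\neq k$. We claim that
\begin{equation}\label{E:three}
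k,\ l,\ i\ \text{are distinct, and the clients of $y$ are $k$ and $i$.}
\end{equation}
If $l=i$, let $k$ report $(x,y,\dots)$ and let a client of $y$ other than $k$ rank $y$ first. Then (B3) for $x$ contradicts (B2) for $y$. If $l=k$, let $i$ rank $x$ first, and let $k$ and a client of $y$ other than $i$ rank $y$ first. Then (B1) for $x$ contradicts (B2) for $y$. Finally, if some $\varphi_y(v)$ is neither $k$ nor $i$, let the four agents $k,i,l,\varphi_y(v)$ have first choices $y,x,v,y$, respectively. Then (B1) gives $y$ both to $k$ and to $\varphi_y(v)$. As $y$ has at least two clients, \eqref{E:three} follows.

Choose $z$ with $\varphi_y(z)=k$. Since $k$ owns nothing, (B4) shows that $z$ is not owned, so it is brokered. Applying \eqref{E:three} to the pairs $(z,y)$ and $(y,z)$, we see that its broker is a client of $y$ other than $k$, namely $i$. Both clients of $y$ are thus brokers, so by (B4) no object is owned. By \eqref{E:three}, the $n$ objects have distinct brokers, all in $\{k,l,i\}$. Hence $n=3$. Writing $b_j$ for the object brokered by $j$, we also obtain
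\begin{equation}\label{E:maps}
\varphi_{b_k}(b_j)=i\quad\text{whenever } \{i,j,k\}=N.
\end{equation}

The mechanism $TC_b$ has the same brokers and maps. Indeed, at a $b_k$-profile at which $k$'s second choice is $b_j$, consider the matching that gives $b_k$ to $i$, $b_j$ to $k$, and $b_i$ to $j$. It is efficient and gives nobody her brokered object, so it is the best element of $M_b(R)$ for $k$. As $TC_b$ is efficient and group strategy-proof, it remains to show that these two axioms and \eqref{E:maps} determine the matching at every profile.

If the first choices are distinct, efficiency does so. Otherwise some $b_k$ is ranked first by at least two agents, including some $i\neq k$. Let $j$ be the third agent. If $k$ prefers $b_j$ to $b_i$, (B1) determines the matching. Suppose that she prefers $b_i$ to $b_j$. If $j$ ranks $b_k$ first, (B1) again determines the matching, and gives $b_k$ to $j$. If not, then $i$ and $k$ rank $b_k$ first. By ranking it first too, $j$ would obtain it and be envied by both, so her menu is complete by Lemma~\ref{L:envy}(a). She therefore receives her first choice, and by (B2) $b_k$ goes to $i$.
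\end{proof}

The next lemma is our only use of balancedness. Its idea is due to \citet{BL}.

\begin{lemma}\rm\label{L:menu}
If $f$ is balanced, each agent has a complete menu at some profile.
\end{lemma}

\begin{proof}
Let $a_i(s)$ count the $R_{-i}$ at which $i$'s menu has $s$ elements. Let $c(r,s)$ count the rankings in which the best element of a given $s$-element set is $r$-th from the bottom; this does not depend on the set. Agent $i$ receives her $r$-th worst object at $\sum_{s\leq r}c(r,s)a_i(s)$ profiles. Since $c(r,r)>0$, balancedness and induction on $r$ show that $a_i(r)$ does not depend on $i$. At an $x$-profile, the recipient of $x$ is envied by all others, so her menu is complete by Lemma~\ref{L:envy}(a). Thus $a_i(n)>0$ for one agent, and hence for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Both families satisfy the three axioms, by Lemma~\ref{L:sym} and the facts quoted before the theorem. Conversely, let $f$ satisfy them. The case $n=1$ is trivial. By Lemmas~\ref{L:control} and~\ref{L:two}, we may assume that $n\geq2$, that at most one object is brokered, and that all other objects are owned.

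First, \emph{a cycle of owners can enforce its trade}. Let distinct agents $i_1,\dots,i_r$ own $x_1,\dots,x_r$, respectively, and put $x_{r+1}=x_1$. Let each $i_s$ report $(x_{s+1},x_s,\dots)$, or just $(x_1,\dots)$ if $r=1$. Whatever the others report, $i_s$ receives $x_s$ or $x_{s+1}$. These agents thus share these $r$ objects, and by efficiency each $i_s$ receives $x_{s+1}$.

Second, \emph{every agent owns an object}. If not, let $k$ be an agent who owns nothing, taking her to be the broker if there is one. By Lemma~\ref{L:menu}, choose $R_{-k}$ at which her menu is complete. If an object is brokered, every owner is one of its clients by (B4), and so by (B2) no owner ranks it first. In any case, then, each owner's first choice is owned. Let each owner point to the owner of her first choice. This produces a cycle, which does not contain $k$. Its members can enforce their first choices, so by group strategy-proofness they receive them whatever $k$ reports. Hence $k$'s menu is not complete, a contradiction.

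It follows that each agent $i$ owns exactly one object $\omega_i$. Fix $R$, let $\mu=TTC_\omega(R)$, and let $N_1,N_2,\dots$ be the successive cycles of the algorithm. Suppose that $f(R)$ agrees with $\mu$ on $N_1\cup\dots\cup N_{t-1}$. Then $f(R)$ gives each member of $N_t$ an object remaining at step $t$, so she finds $\mu$ at least as good. The group $N_1\cup\dots\cup N_t$ can enforce its part of $\mu$, so by group strategy-proofness $f(R)$ agrees with $\mu$ on $N_t$ too. By induction, $f=TTC_\omega$.
\end{proof}

\section{Concluding remarks}\label{S:end}

The proof never asks who inherits an object after some agents have left, which is what a full classification has to describe. Control at the outset is enough, because once every agent owns an object there is nothing to inherit.

Balancedness was used only through Lemma~\ref{L:menu}. The argument therefore shows that an efficient and group strategy-proof mechanism that sometimes offers each agent a complete menu belongs to one of the two families. For $n\geq4$, this gives a direct proof of the uniqueness part of the characterization of \citet{BL} as well.

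\end{document}
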